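# Quantisation commutes with reduction for tempered representations restricted to reductive subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a tempered representation of a linear reductive group $G$, and let $L\subset G$ be a reductive subgroup, not necessarily compact. We express the multiplicity in $\pi$ of a discrete series representation of $L$ as the Riemann–Roch number of a symplectic quotient of a coadjoint orbit. We prove this for every admissible restriction, including singular parameters. We also prove it for non-admissible restrictions, provided the parameters keep a fixed distance from the walls and the nearby fibres of the moment map form a compact set.

## 1. Introduction

### 1.1 Previous results

The orbit method predicts that multiplicities in $\pi|_L$ are indices on reduced spaces of a coadjoint orbit. The best general results are the following.

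- Paradan [P2] proved this for $\pi$ in the discrete series and $L$ maximal compact.
- Duflo and Vergne [DV] treated tempered $\pi$ with regular parameter and compact $L$ with proper moment map.
- Hochs, Song and Yu [HSY2] treated all tempered $\pi$ and compact $L$ with proper moment map. For singular parameters, their reduced spaces come from an auxiliary deformed map rather than from the projection of a coadjoint orbit.
- Paradan [P3] allowed noncompact $L$, for $\pi$ in the discrete series with $\pi|_L$ admissible.

Here *admissible* means a direct sum of irreducibles with finite multiplicities. In all four results the moment map is proper and the restriction is admissible.

For non-admissible restrictions there are results on special pairs, notably the multiplicity-one Gan–Gross–Prasad pairs [BP, He], and on the asymptotic support [HHO]. I know of no general geometric multiplicity formula in that case.

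### 1.2 Setting

Let $G$ be connected, linear and reductive, with compact centre and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak s$. Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant form $(\cdot,\cdot)$ that is positive on $\mathfrak k$, negative on $\mathfrak s$, and makes them orthogonal. Let $|\cdot|$ be the associated Euclidean norm.

Let $L\subset G$ be closed, connected and stable under the Cartan involution. Put $K_L=K\cap L$, and let $T\subset K_L$ be a maximal torus.

As in [DV], we assume that $\mathfrak l$ contains no nonzero ideal of $\mathfrak g$. This loses nothing: such an ideal is a common direct factor of $\mathfrak g$ and $\mathfrak l$, on which restriction has no effect. Under this assumption $\mathfrak l$ acts faithfully on $\mathfrak g/\mathfrak l$.

Let $\rho_{\mathfrak g}(Y)$ be one quarter of the sum of the absolute values of the eigenvalues of $\operatorname{ad}Y$ on $\mathfrak g_{\mathbb C}$. Define $\rho_{\mathfrak l}$ likewise, and put
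$$r_0=\min\{\rho_{\mathfrak g}(\beta)-\rho_{\mathfrak l}(\beta):\beta\in\mathfrak t,\ |\beta|=1\}>0 .$$
If $\mathfrak t=0$, put $r_0=1$.

By [KZ], every irreducible tempered representation has the form
$$\pi=\operatorname{Ind}_{MAN}^G(\pi^M_{\lambda,\mathcal C,\chi}\otimes e^{i\nu}\otimes1).\tag{1}$$
The notation is as follows.

- $P=MAN$ is cuspidal, with Cartan subgroup $H=H_MA$, where $H_M=T_MZ_M$.
- $\mathcal C\subset\mathfrak t_M^*$ is an open Weyl chamber for $\mathfrak m$, with $\lambda\in\overline{\mathcal C}$ and $\nu\in\mathfrak a^*$.
- $\chi$ is a character of the centre $Z_M$.
- $\pi^M=\operatorname{Ind}_{M_0Z_M}^M(\pi^{M_0}_{\lambda,\mathcal C}\boxtimes\chi)$ is a discrete series representation or a nonzero limit of discrete series.

We allow every $\pi$ of the form (1), irreducible or not.

Write $\rho=\rho_c+\rho_n$ for the half sums of positive compact and noncompact roots of $\mathfrak m$. Put
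$$\tau_\pi=e^{i(\lambda+\rho_n-\rho_c)}\boxtimes\chi,\qquad X=G/H,\qquad \mathcal L_\pi=G\times_H\tau_\pi ,$$
with $\tau_\pi$ trivial on $A$.

Call $\gamma=\lambda'+\nu'\in\mathfrak h^*$ *allowed* if $\lambda'\in\mathcal C$ and $\nu'\in\mathfrak a^*$ is orthogonal to no root of $(\mathfrak g,\mathfrak a)$. Then $X\cong G\gamma$ is symplectic, with moment map
$$\Phi_\gamma:X\to\mathfrak l^*,\qquad \Phi_\gamma(gH)=(g\gamma)|_{\mathfrak l}.$$

Suppose that $T$ is a Cartan subgroup of $L$. Let $\sigma_\mu$ be the discrete series representation of $L$ with Harish-Chandra parameter $\mu\in\mathfrak t^*$. Using the roots that are positive on $\mu$, put $\tau_\mu=e^{i(\mu+\rho_n^L-\rho_c^L)}$. Write $m(\pi,\mu)=\dim\operatorname{Hom}_L(\sigma_\mu,\pi)$.

Call $(\gamma,\mu')$ *adapted* if $\gamma$ is allowed, $\mu'$ is a regular value of $\Phi_\gamma$ in the open Weyl chamber of $\mu$, and
$$|\lambda'-\lambda|+|\mu'-\mu|\le r_0 .\tag{2}$$
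Adapted pairs exist by Sard's theorem. If the fibre $\Phi_\gamma^{-1}(\mu')$ is compact, its quotient by $T$ is a compact symplectic orbifold. We then define the orbifold Riemann–Roch number [Ka]
$$Q(\gamma,\mu')=RR\Big(\Phi_\gamma^{-1}(\mu')/T,\ (\mathcal L_\pi\otimes\tau_\mu^{-1})/T\Big).$$
It is zero if the fibre is empty.

### 1.3 New results

**Theorem A.** *The following are equivalent:*

1. *$\pi|_L$ is admissible;*
2. *$\Phi_\gamma$ is proper for some allowed $\gamma$;*
3. *$\Phi_\gamma$ is proper for all allowed $\gamma$.*

*In that case $\pi|_L$ is a sum of discrete series representations, and*
$$m(\pi,\mu)=Q(\gamma,\mu')$$
*for every $\mu$ and every adapted pair $(\gamma,\mu')$.*

This extends the main theorem of [HSY2] from compact to reductive subgroups. For linear groups, it extends [P3] from the discrete series to all tempered representations. Even for $L=K$ it sharpens [HSY2]: the singular case now uses symplectic quotients of coadjoint orbits, and the permitted shift (2) is explicit.

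The second theorem needs neither admissibility nor global properness. The restriction may have continuous spectrum, and other multiplicities may be infinite.

**Theorem B.** *Suppose that $T$ is a Cartan subgroup of $L$. There is a constant $R>r_0$, depending only on $G$, $L$ and the invariant form, with the following property. Given $\pi$ and $\mu$, choose any $\nu_0\in\mathfrak a^*$. Let $\mathcal B\subset\mathfrak h^*\times\mathfrak t^*$ be the closed ball of radius $R$ about $(\lambda+\nu_0,\mu)$. Assume:*

- **(B1)** *for all $(\gamma'',\mu'')\in\mathcal B$, the element $\gamma''$ is allowed and $\mu''$ is regular;*
- **(B2)** *the set $\bigcup_{(\gamma'',\mu'')\in\mathcal B}\Phi_{\gamma''}^{-1}(\mu'')\subset X$ is compact.*

*Then $m(\pi,\mu)$ is finite, and $m(\pi,\mu)=Q(\gamma,\mu')$ for every adapted pair with $\nu'=\nu_0$.*

Since $\Phi_{t\gamma}=t\Phi_\gamma$, the hypotheses scale. If they hold on some ball, however small, then the formula holds for all sufficiently large parameters in a cone around its centre. Section 7 gives a family of pairs for which (B2) is automatic. I do not prove that $R$ can be made arbitrarily small.

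**Sources of the methods.** Sections 2 and 3 use Paradan's localisation technique [P1, P2]. Proposition 2.1 is a variant of the realisation theorems of [P2, HSY1]. The margin (2) reflects the box spline of [DV]. The use of spinors to detect discrete series follows [P3]. The potential in Section 6 is modelled on the Tian–Zhang deformation [TZ], with a family of inner products as in [HM]. The main new step is to localise the $L^2$-kernel of the *undeformed* Dirac operator, which is the branching multiplicity, using only (B1) and (B2).

## 2. Index theory on the orbit

### 2.1 Conventions and standard facts

Write $Y^X(x)=\frac d{dt}\big|_0\exp(tY)x$. Our symplectic convention is $\omega_\xi(Y^X,Z^X)=\langle\xi,[Y,Z]\rangle$, so that $d\langle\Phi,Y\rangle=\omega(Y^X,\cdot)$. For a covector $v$, put $(\iota^*v)(Y)=v(Y^X)$. The symbol of $\partial/\partial x$ is $iv$. We identify vectors and covectors by invariant metrics.

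For a Hermitian space $V$, the exterior algebra $\bigwedge V$ is a graded Clifford module with $c(v)^2=-|v|^2$. Symplectic bundles are given compatible complex structures. If $I\subset V$ is isotropic, then up to homotopy
$$V\cong I^\omega/I\ \oplus\ (I\otimes\mathbb C),\tag{3}$$
where $V/I^\omega\cong I$ is the real part of the last summand and $I$ is its imaginary part.

Let a compact group act on a manifold. A covector is *transversal* if it annihilates the orbit directions. The *characteristic set* of an equivariant symbol consists of the transversal covectors at which it is not invertible. If this set is compact, the symbol has an index, a formal sum of irreducible representations. We use the following properties ([A]; see also [P1]).

- **(I1)** The index is homotopy invariant, satisfies excision, and is additive over isolated pieces of the characteristic set. If the characteristic set for a closed subgroup is also compact, the index restricts, with finite multiplicities, to the index for that subgroup.
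- **(I2)** On $K\times_{K'}X'$, the index is induced from the index of the restricted symbol on $X'$. For a locally free action, the invariant part of the index is the orbifold index on the quotient.
- **(I3)** The index is multiplicative in fibre bundles. On a real orthogonal representation $V$ with coordinate $y$, the Bott symbol $c(y+iv)$ on $\bigwedge V_{\mathbb C}$ has index $1$.
- **(I4)** If a central element $\beta$ has only negative weights on a unitary representation $V$, then $c(v+\beta^V)$ on $\bigwedge V$ has index $\operatorname{Sym}V^*$.

### 2.2 A model for the orbit

Fix an allowed $\gamma$, and put $K_M=K\cap M$ and $\mathfrak r=\mathfrak k\ominus\mathfrak k_M$. We have $P\gamma=M\lambda'+\nu'+\mathfrak n$, and projection to $\mathfrak k$ identifies $\mathfrak n$ with $\mathfrak r$. Hence
$$X=K\times_{K_M}(M/H_M\times\mathfrak r)=K\times_{H_M}(\mathfrak s_M\oplus\mathfrak r).$$
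In these coordinates the moment map for $K$ is
$$\Phi_K[k,Z,\eta]=k\big(\cosh(\operatorname{ad}Z)\lambda'+\eta\big).\tag{4}$$
It is proper.

Let $m_t$ be scalar multiplication in the vector bundle $X\to K/H_M$. Define a $K$-invariant one-form by
$$\theta_x(w)=\int_0^1\omega\big((m_t)_*w,\tfrac d{dt}m_tx\big)\,dt .$$
The moment map equation gives
$$\theta(Y^X)=\langle\Phi_K-k\lambda',Y\rangle\qquad(Y\in\mathfrak k).\tag{5}$$
So $(\iota^*\theta)|_{\mathfrak k}$ differs from $\Phi_K$ by a bounded map.

Put $S_X=\bigwedge TX\otimes\mathcal L_\pi$. By (3), $T_{eH}X\cong\mathfrak m/\mathfrak t_M\oplus\mathfrak r_{\mathbb C}$. The weights of the first summand are the positive compact roots and the negative noncompact roots. Therefore the weights of $T_M$ on $(S_X)_{eH}$ are
$$\lambda+\tfrac12\textstyle\sum\pm\alpha ,\tag{6}$$
where $\alpha$ runs over the weights of $T_{eH}X$. As a $K$-bundle, $S_X$ is pulled back from $K/H_M$.

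**Proposition 2.1.** *The symbol $c(v+\theta)$ on $S_X$ has $K$-index $\pi|_K$.*

*Proof.* Put $Y[k,Z,\eta]=k(\lambda'+\eta)$. Using the standard connection on $K\to K/H_M$, put
$$\theta_1=\langle[\lambda',Z],\nabla Z\rangle+\langle\eta,k^{-1}dk\rangle,$$
with Euclidean inner products. Then
$$\theta(Y^X)=\big((\cosh\operatorname{ad}Z-1)\lambda',\lambda'\big)+|\eta|^2,\qquad \theta_1(Y^X)=|[\lambda',Z]|^2+|\eta|^2 .$$
Both are positive off the zero section. So the linear homotopy from $\theta$ to $\theta_1$ has compact characteristic set.

On the slice $M/H_M\times\mathfrak r$, the symbol $c(v+\theta_1)$ is a product of three symbols: the Bott symbol of $\mathfrak r$, the symbol (I4) on the fibre $\mathfrak s_M$ with $\beta=\lambda'$, and the Dolbeault symbol of $K_M/H_M$ twisted by $\tau_\pi$. By (I2)–(I4), the index is
$$\operatorname{Ind}_{K_M}^K\sum_{j\ge0}RR\big(K_M/H_M,\ \tau_\pi\otimes\operatorname{Sym}^j\mathfrak s_M^+\big),$$
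where $\mathfrak s_M^+$ is the sum of the positive noncompact root spaces. The sum is Blattner's formula for $\pi^M|_{K_M}$, which also holds for limits of discrete series [HS]. Finally, $\pi|_K=\operatorname{Ind}_{K_M}^K(\pi^M|_{K_M})$. ∎

## 3. A local formula

Fix an adapted pair $(\gamma,\mu')$ and write $\Phi=\Phi_\gamma$. Decompose $Y\in\mathfrak l$ as $Y_{\mathfrak t}+Y_\perp$. Give $\mathfrak l/\mathfrak t$ the symplectic form defined by $\mu$, and put
$$S_\mu=\textstyle\bigwedge(\mathfrak l/\mathfrak t)\otimes\tau_\mu .$$
Its weights are $\mu+\frac12\sum_{\alpha>0}\pm\alpha$.

For a $T$-invariant one-form $\vartheta$ and a $T$-equivariant map $f:X\to\mathfrak l/\mathfrak t$, consider the symbol
$$\mathbf c(\vartheta,f)=c(v+\vartheta)+c(f)$$
on the graded tensor product $S_X\otimes S_\mu^*$.

For an equivariant map $Y:X\to\mathfrak l$, write $\mathbf c_Y=\mathbf c(Y_{\mathfrak t}^X,Y_\perp)$. Its characteristic set for $T$ is the zero section over
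$$\mathcal Z=\{x:\ Y(x)\in\mathfrak t,\ Y(x)^X(x)=0\}.$$

**Proposition 3.1.** *Let $U\supset\Phi^{-1}(\mu')$ be open and $T$-invariant. On $U$, let $Y=\mathcal A(\Phi-\mu')$, where $\mathcal A:U\to\operatorname{Iso}(\mathfrak l^*,\mathfrak l)$ is equivariant and equivariantly homotopic to the Euclidean identification. Assume that:*

- *$\mathcal Z\subset U$ is compact;*
- *$Y$ takes finitely many values on $\mathcal Z$;*
- *$\langle\Phi-\mu',Y\rangle>0$ at the points of $\mathcal Z$ where $Y\neq0$.*

*Then the $T$-invariant part of the index of $\mathbf c_Y$ on $U$ is $Q(\gamma,\mu')$.*

*Proof.* By (I1), we may treat each set $\mathcal Z_\beta=\mathcal Z\cap\{Y=\beta\}$ separately.

**The case $\beta=0$.** Here $\mathcal Z_0=\Phi^{-1}(\mu')$. Since $\mu'$ is a regular value, $T$ acts locally freely near $\mathcal Z_0$. We may therefore deform $\mathcal A$ to the Euclidean identification there without changing the characteristic set.

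A neighbourhood of $\mathcal Z_0$ is the product of $\mathcal Z_0$ with a ball in $\mathfrak l^*$, with second coordinate $\Phi-\mu'$. As complex bundles,
$$TX|_{\mathcal Z_0}\cong T(\mathcal Z_0/T)\oplus\mathfrak t_{\mathbb C}\oplus\mathfrak l/\mathfrak t .$$
So $\mathbf c_Y$ is the product of the Dolbeault symbol defining $Q(\gamma,\mu')$, the Bott symbol of $\mathfrak t^*$, and the symbol $c(v)+c(y)$ on $\bigwedge(\mathfrak l/\mathfrak t)\otimes\bigwedge(\mathfrak l/\mathfrak t)^*$. The last is the Bott symbol of $\mathfrak l/\mathfrak t$. The identification of normal directions with $\mathfrak l/\mathfrak t$ does not matter, because the group of $T$-automorphisms of $\mathfrak l/\mathfrak t$ is connected. By (I2) and (I3), the contribution is $Q(\gamma,\mu')$.

**The case $\beta\ne0$.** Near $\mathcal Z_\beta$, identify $X$ with the normal bundle $p:\mathcal N\to X^\beta$ of the fixed set of $\beta$. Use a metric built from an invariant connection. Put
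$$\vartheta_0=Y_{\mathfrak t}^X,\qquad \vartheta_1=p^*(\vartheta_0|_{X^\beta})+\beta^X .$$
Since $Y_{\mathfrak t}$ is close to $\beta$, both forms are positive on $\beta^X$ off $X^\beta$. They agree along $X^\beta$. So the linear homotopy from $\mathbf c_Y$ to $\mathbf c(\vartheta_1,p^*(Y_\perp|_{X^\beta}))$ preserves the characteristic set.

Give $\mathcal N$ the complex structure on which $\beta$ has negative weights, and write $S_X|_{X^\beta}=S'\otimes\bigwedge\mathcal N$. By (I3) and (I4), the contribution is a sum of indices of symbols on $X^\beta$, acting on the bundles
$$S'\otimes\operatorname{Sym}^j\mathcal N^*\otimes S_\mu^* .$$
Since $\beta$ acts trivially on $X^\beta$, it suffices to show that all weights of $\beta$ on these bundles are positive along $\mathcal Z_\beta$.

Let $x=[k,Z,\eta]\in\mathcal Z_\beta$. Then $\beta_0=k^{-1}\beta$ lies in $\mathfrak t_M$, and (5) gives $\langle\Phi(x),\beta\rangle=\langle\lambda',\beta_0\rangle$. The weight of $\beta$ on $S'_x$ is its largest weight on $(S_X)_x$. By (6), this is $\langle\lambda,\beta_0\rangle+\rho_{\mathfrak g}(\beta)$. Hence every weight in question is at least
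$$\begin{aligned}
&\langle\lambda,\beta_0\rangle+\rho_{\mathfrak g}(\beta)-\langle\mu,\beta\rangle-\rho_{\mathfrak l}(\beta)\\
&\qquad\ge\langle\Phi(x)-\mu',\beta\rangle+\big(r_0-|\lambda-\lambda'|-|\mu-\mu'|\big)|\beta|>0 .\qquad∎
\end{aligned}$$

## 4. Proof of Theorem A

**Lemma 4.1.** *The restriction $\pi|_L$ embeds in a multiple of $L^2(L)$.*

*Proof.* The $K$-finite coefficients of $\pi$ are bounded by multiples of Harish-Chandra's function $\Xi_G$ [CHH]. For $Y\in\mathfrak s$ we have $\Xi_G(\exp Y)\le C(1+|Y|)^ke^{-\rho_{\mathfrak g}(Y)}$.

Let $\mathfrak a_L\subset\mathfrak s\cap\mathfrak l$ be maximal abelian. In the decomposition $L=K_L\exp(\mathfrak a_L)K_L$, Haar measure has density $O(e^{2\rho_{\mathfrak l}(Y)})$. Since $\rho_{\mathfrak g}>\rho_{\mathfrak l}$ on $\mathfrak a_L\setminus0$, these coefficients lie in $L^2(L)$. By Godement's theorem, each $K$-finite vector therefore generates a subrepresentation of $L^2(L)$. Such vectors are dense. ∎

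### 4.1 The equivalences

**Admissibility for $L$ and for $K_L$.** If $\pi|_L$ is admissible, it is a sum of discrete series by Lemma 4.1. In particular $T$ is a Cartan subgroup of $L$. Each $K_L$-type occurs in only finitely many discrete series, so $\pi|_{K_L}$ is admissible. The converse implication is [Ko1, Theorem 1.2].

**Properness for $L$ and for $K_L$.** Let $\Phi_{K_L}$ be the projection of $\Phi_\gamma$ to $\mathfrak k_L$. If it is proper, so is $\Phi_\gamma$.

Conversely, suppose that $\Phi_\gamma$ is proper. Let $\xi\in G\gamma$, and let $h\in\mathfrak l$ be the hyperbolic part of $\xi|_{\mathfrak l}$ in the real Jordan decomposition. The group $\exp\mathbb Rh$ preserves the compact fibre through $\xi$, so $[h,\xi]=0$. Thus $h$ lies in the split part of the Cartan subalgebra $\mathfrak g_\xi$, where the form is negative definite. From $(h,h)=(\xi,h)$ and Cauchy–Schwarz we get $|(h,h)|\le|\nu'|^2$. Therefore
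$$\big|\xi|_{\mathfrak k_L}\big|^2-\big|\xi|_{\mathfrak s\cap\mathfrak l}\big|^2=(\xi|_{\mathfrak l},\xi|_{\mathfrak l})\ge(h,h)\ge-|\nu'|^2 .$$
So $\Phi_{K_L}$ is proper.

**Properness implies admissibility.** If $\Phi_{K_L}$ is proper, then by (5) the symbol $c(v+\theta)$ has compact characteristic set for $K_L$. By (I1) and Proposition 2.1, $\pi|_{K_L}$ is admissible and equals the $K_L$-index of this symbol.

**Admissibility implies properness for every allowed $\gamma$.** Write $\operatorname{AC}$ for the asymptotic cone. We use two known facts about an irreducible representation $\pi_1$.

- If $\pi_1|_{K_L}$ is admissible, then $\operatorname{WF}(\pi_1)\cap\mathfrak k_L^\perp=\{0\}$. This is Kobayashi's theorem [Ko2]; see [Ki, §1] for this formulation.
- If $\pi_1$ is tempered with regular parameter $\gamma_1$, then $\operatorname{WF}(\pi_1)=\operatorname{AC}(G\gamma_1)$ [R, HHO].

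Let $\pi_1$ be obtained from (1) by replacing $(\lambda,\nu)$ with $(\lambda+2\rho,\nu_1)$, where $\nu_1$ is generic. It is irreducible, with allowed parameter $\gamma_1$.

By definition, $\pi^{M_0}_{\lambda,\mathcal C}$ is a nonzero summand of $\pi^{M_0}_{\lambda+2\rho}\otimes F$, where $F$ is irreducible with lowest weight $-2\rho$. Hence $\pi^{M_0}_{\lambda+2\rho}$ embeds in $\pi^{M_0}_{\lambda,\mathcal C}\otimes F^*$. Since $F^*\subset\bigwedge\mathfrak m_{\mathbb C}$, induction gives
$$\pi_1|_K\subset\pi|_K\otimes\textstyle\bigwedge\mathfrak g_{\mathbb C}.$$
So $\pi_1|_{K_L}$ is admissible, and $\operatorname{AC}(G\gamma_1)\cap\mathfrak k_L^\perp=\{0\}$. On an orbit, $|\xi|^2-2|\xi_{\mathfrak k}|^2$ is constant. It follows that, for $\gamma=\gamma_1$,
$$\operatorname{AC}(\Phi_K(X))\cap\mathfrak k_L^\perp=\{0\}.\tag{7}$$

Since $\Phi_K$ is proper, (7) implies that $\Phi_{K_L}$ is proper. It remains to show that $\operatorname{AC}(\Phi_K(X))$ is independent of $\gamma$. By (4), it suffices to show that the asymptotic cone of the projection of $M_0\lambda'$ to $\mathfrak k_M$ is independent of $\lambda'\in\mathcal C$.

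The cross-section $M_0\times\mathcal C\subset T^*M_0$ is Hamiltonian for $(K\cap M_0)\times T_M$. Its moment map $(m,\lambda')\mapsto((m\lambda')_{\mathfrak k_M},\lambda')$ is proper as a map to $\mathfrak k_M\times\mathcal C$. Cut it along a compact simple rational polytope in $\mathcal C$ that has two given points in its interior. By [LMTW], the moment set of the resulting orbifold is closed and convex. Its slices over those two points are the moment sets of the two orbits. Nonempty parallel slices of a closed convex set have the same recession cone, as required.

### 4.2 The formula

Assume that $\pi|_L$ is admissible. For $\delta\in\widehat{K_L}$, let $n(\delta)$ be the superdimension of $(\delta\otimes S_\mu^*)^T$. By Weyl's character formula, $n$ has finite support.

For a discrete series representation $\sigma$ of $L$, the sum $\sum_\delta[\sigma:\delta]\,n(\delta)$ is $1$ if $\sigma\cong\sigma_\mu$ and $0$ otherwise. Indeed, by Blattner's formula, the product of the character of $\sigma_{\mu_1}|_{K_L}$ with that of $S_\mu^*$ is $\sum_{w\in W_{K_L}}\pm e^{i(w\mu_1-\mu)}$. When $\mu_1=\mu$, the term $w=1$ has sign $+$. Thus
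$$m(\pi,\mu)=\sum_\delta[\pi:\delta]\,n(\delta).$$

By Frobenius reciprocity, the right side is the $K_L$-invariant index of the product of $c(v+\theta)$ with the Dirac symbol on $K_L\times_TS_\mu^*\to K_L/T$. Apply (I2) to $X\times K_L/T=K_L\times_TX$. We find that $m(\pi,\mu)$ is the $T$-invariant index of
$$c(v+\theta)+c\big(-(\iota^*v)_{\mathfrak k_L/\mathfrak t}\big)\qquad\text{on }S_X\otimes S_\mu^* .$$

Let $Y$ be the Euclidean dual of $\Phi-\mu'$. We perform three linear homotopies.

1. Replace $-\iota^*v$ by $\iota^*\theta$. Nothing changes where $v+\theta=0$.
2. Replace $(\iota^*\theta)_{\mathfrak k_L/\mathfrak t}$ by $Y_\perp$. At a characteristic point, $(\iota^*\theta)_{\mathfrak t}=0$ and the $\mathfrak k_L/\mathfrak t$-component of the second argument vanishes. By (5), $\Phi_{K_L}$ is uniformly bounded at such points, so they lie in a compact set.
3. Replace $\theta$ by $Y_{\mathfrak t}^X$. Where $Y_\perp=0$, equation (5) gives $\theta(Y^X)=|Y|^2+O(|Y|)$. Outside a compact subset of that locus, both forms are thus positive on $Y^X$, so no convex combination of them is transversal.

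So $m(\pi,\mu)$ is the invariant index of $\mathbf c_Y$, and $\mathcal Z$ is compact.

At $x\in\mathcal Z$, the vector $Y(x)$ is the projection of $\Phi(x)-\mu'$ to the stabiliser $\mathfrak t_x$. Only finitely many stabilisers occur on a compact set, and $\Phi|_{\mathfrak t_x}$ is locally constant on the fixed set of $\mathfrak t_x$. So $Y$ takes finitely many values on $\mathcal Z$. Proposition 3.1 now proves Theorem A. ∎

## 5. A Fredholm lemma

Let $T$ act on a manifold $\Omega$ and on a graded Hermitian bundle over it. Let $D$ be an invariant, odd, first-order differential operator that is essentially self-adjoint on $C_c^\infty$. Assume that its symbol $s_D(v)$ is invertible for transversal $v\ne0$. Let $V$ be a smooth, bounded, invariant, odd, self-adjoint bundle map that anticommutes with $s_D(v)$ for transversal $v$.

**Lemma 5.1.** *Suppose that on invariant sections $DV+VD$ equals a bounded self-adjoint bundle map $B$, with $B\ge b>0$ outside a compact invariant set $\mathcal K$. Let $U\supset\mathcal K$ be open, invariant and relatively compact, with $V$ invertible on $\partial U$. Then $(\ker_{L^2}D)^T$ is finite-dimensional. Its superdimension is the invariant index of $s_D+V$ on $U$.*

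The map $V$ need not be invertible at infinity.

*Proof.* We work on invariant sections throughout. Choose a smooth, odd, nondecreasing function $h$ with $h(x)=x$ on $[-1,1]$ and $h=2$ on $[3,\infty)$. For large $s$, put $F=s\,h(D/s)$. Then $\ker F=\ker D$.

**Local facts.** On invariant sections, $D^2$ agrees with the elliptic operator $D^2+\Delta_T$, where $\Delta_T\geq0$ is the Casimir operator of $T$. The usual local facts about functions of elliptic operators therefore apply (cf. [HR, Ch. 10]). For an invariant $\psi\in C_c^\infty(\Omega)$:

- $\psi(F^2-4s^2)$ and $[F,\psi]$ are compact;
- modulo compact operators, $\psi F\psi$ is an invariant pseudodifferential operator of order zero, with symbol $2s\psi^2s_D/|s_D|$ on transversal covectors.

For the second fact, replace $h(x)$ by $2x(1+x^2)^{-1/2}$. Then use the formula $(1+x^2)^{-1/2}=\frac2\pi\int_0^\infty(1+t^2+x^2)^{-1}dt$ to compare with an elliptic operator on a closed manifold that agrees with $D^2+\Delta_T$ near $\operatorname{supp}\psi$.

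**An anticommutator estimate.** Constants $C$ below are independent of $s$. We have $\|e^{itD}V-Ve^{-itD}\|\le|t|\,\|B\|$, and $t\hat h(t)$ is integrable. Fourier inversion gives $\|FV+VF\|\le C$. In the same way, $\|[F,\varphi]\|\le C\|[D,\varphi]\|$ for invariant cutoff functions $\varphi$.

Let $\Pi$ be the spectral projection of $D$ for $[-s,s]$. Then $\Pi(FV+VF-B)\Pi=0$ and $\|(1-\Pi)w\|\le\|Fw\|/s$. Hence
$$s\,\big|\langle(FV+VF-B)w,w\rangle\big|\le C\|Fw\|\,\|w\| .\tag{8}$$

**Cutting along $\partial U$.** Choose a compact invariant neighbourhood $\mathcal K'$ of $\partial U$, disjoint from $\mathcal K$, on which $V$ is invertible. Choose a smooth invariant function $\varphi_0:\Omega\to[0,1]$ that vanishes near $\partial U$ and equals $1$ off $\mathcal K'$. For $\tau\in[0,1]$, put
$$\varphi=\tau+(1-\tau)\varphi_0,\qquad F_\tau=\varphi F\varphi+sV .$$

For $w=\varphi u$, we have
$$\|F_\tau u\|^2=\|\varphi Fw\|^2+s\langle(FV+VF)w,w\rangle+s^2\|Vu\|^2 .$$
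Since $(1-\varphi)w$ is supported in $\mathcal K'$, we also have
$$\begin{aligned}\|Fw\|&\le\|\varphi Fw\|+\|[F,\varphi]w\|+2s\|(1-\varphi)w\|\\&\le\|\varphi Fw\|+C\|u\|+Cs\|Vu\| .\end{aligned}$$
Together with (8), these give
$$\|F_\tau u\|^2\ge\tfrac12\|\varphi F\varphi u\|^2+\big\langle(s\varphi^2B+\tfrac12s^2V^2-C)u,u\big\rangle .\tag{9}$$

For large $s$, the bundle map in (9) is at least $1$ off $\mathcal K$, and at least $-Cs$ on $\mathcal K$. Take an invariant $\psi\in C_c^\infty(\Omega\setminus\mathcal K')$ with $0\le\psi\le1$ and $\psi=1$ on $\mathcal K$. Modulo compact operators, $(\varphi F\varphi)^2\ge4s^2\psi^2$. So for large $s$ we have $F_\tau^2\ge1$ modulo compact operators. All the $F_\tau$ are therefore Fredholm, with the same graded index.

Similarly, (8) gives
$$FF_1+F_1F\ge F^2+sB-C ,$$
and the right side is at least $1$ modulo compact operators. So the segment from $F$ to $F_1$ consists of Fredholm operators. Thus $F$ and $F_0$ have the same index.

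Write $\varphi_0=\varphi_{\rm in}+\varphi_{\rm out}$, with the two terms supported inside and outside $U$. The operator $\varphi_{\rm in}F\varphi_{\rm out}$ is compact. So, modulo compact operators, $F_0$ splits along $L^2(U)\oplus L^2(\Omega\setminus U)$.

The proof of (9) also applies to $\varphi_{\rm out}$, and shows that the outer block is invertible. Modulo compact operators, the inner block is pseudodifferential with transversal symbol $s(2\varphi_{\rm in}^2s_D/|s_D|+V)$, and it is a bundle isomorphism near $\partial U$. Its index is, by definition, the invariant index of $s_D+V$ on $U$. ∎

## 6. Proof of Theorem B

### 6.1 The multiplicity as a kernel

**Independence of $\nu$.** In the compact picture, $\pi_\nu(g)$ is norm continuous in $\nu$, locally uniformly in $g$. So $\pi_\nu(f)$ is norm continuous for $f\in C_c(L)$. By Lemma 4.1, the same holds for $f\in C_r^*(L)$.

The normalised conjugate of a diagonal $K_L$-finite coefficient of $\sigma_\mu$ is a Harish-Chandra Schwartz function. It defines a projection in $C_r^*(L)$ whose image under $\pi_\nu$ has rank $m(\pi_\nu,\mu)$. Rank is constant along norm continuous paths of projections. We may therefore assume that $\nu=\nu_0=\nu'$.

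**Weighted norms.** Put
$$\mathfrak d=\mathfrak m\oplus\mathfrak a\oplus\mathfrak l,\qquad\mathfrak c=\mathfrak h\oplus\mathfrak t,\qquad\Lambda=(\lambda+\nu,-\mu),\qquad\Lambda'=(\gamma,-\mu').$$
Then $\mathfrak d=\mathfrak c\oplus\mathfrak q$, where $\mathfrak q=\bigoplus_{\alpha>0}\mathfrak q_\alpha$ is the sum of the real root planes.

We will choose a large constant $\kappa$ depending only on $G$, $L$ and the form. We then take $R\ge\kappa+r_0$ so large that (B1) forces
$$w_\alpha:=|(\alpha,\Lambda')|\ge\kappa\qquad\text{for all }\alpha .$$
Define norms on $\mathfrak q$ and on $\mathfrak d$ by
$$|Z|_w^2=\sum_\alpha w_\alpha|Z_\alpha|^2,\qquad\|Z\|^2=\kappa^2|Z_{\mathfrak c}|^2+\kappa|Z_{\mathfrak q}|_w^2 .$$
We also write $\|\cdot\|$ for the dual and operator norms. Constants below are independent of $\kappa$, $\Lambda$ and $\Lambda'$. They can be taken independent of $P$, since there are finitely many conjugacy classes of parabolic subgroups.

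For $e\in\mathfrak q$, we have
$$\|\operatorname{ad}e\|\le C\kappa^{-1/2}|e|_w,\qquad\|\operatorname{ad}^*(e)\Lambda'\|=\kappa^{-1/2}|e|_w .\tag{10}$$
The equality follows from $|\operatorname{ad}^*(e)\Lambda'|=w_\alpha|e|$ for $e\in\mathfrak q_\alpha$. For the inequality, take $e\in\mathfrak q_\alpha$ with $|e|_w=1$, and use $w_{\alpha\pm\beta}\le w_\alpha+w_\beta$. Up to a constant, the norm of $\operatorname{ad}e$ is at most

- $\kappa^{-1/2}$ on $\mathfrak c$;
- $\kappa^{1/2}/w_\alpha$ on $\mathfrak q_\alpha$;
- $(w_\alpha^{-1}+w_\beta^{-1})^{1/2}$ on $\mathfrak q_\beta$, for $\beta\ne\alpha$.

**The Dirac operator.** The group $MA\times L$ acts on $G/N$ by $(m,l)\cdot gN=lgm^{-1}N$. Write $\partial_Z$ for the resulting action of $Z\in\mathfrak d$ on functions. The space $\mathcal H=\operatorname{Ind}_{AN}^Ge^{i\nu}$ is a unitary representation of $M\times L$. Put
$$S_\lambda=\textstyle\bigwedge(\mathfrak m/\mathfrak t_M)\otimes\tau_\pi,\qquad S=S_\lambda\otimes S_\mu^*,\qquad X_0=G/HN .$$
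Then $S$ is a Clifford module for $(\mathfrak q,|\cdot|_w)$, and $(\mathcal H\otimes S)^{H_M}$ is the space of $L^2$ sections of a bundle over $X_0$.

Give $M/H_M$ and $L/T$ the invariant complex structures defined by the roots positive on $\Lambda$, and the metric $|\cdot|_w$. Up to parity, $S_\lambda$ and $S_\mu^*$ are the fibres of their Dolbeault complexes twisted by line bundles. Let $D_M$ and $D_L$ be the Dolbeault–Dirac operators. Their expressions in terms of invariant derivatives make sense in any unitary representation. On $(\mathcal H\otimes S)^{H_M}$ they give
$$D=D_M+D_L=\sum_ac(e_a)\partial_{e_a}+C_0 ,$$
where $(e_a)$ is an orthonormal basis of $(\mathfrak q,|\cdot|_w)$. The constant term $C_0$ is linear in the structure constants of this basis. By (10), $\|C_0\|\le C\kappa^{-1/2}$.

Schmid's theorem [S] says that the $L^2$-kernel of $D_M$ on $M/H_M$ is $\pi^M$, and that the $L^2$-kernel of $D_L$ on $L/T$ is $\sigma_\mu^*$. Both are even in our grading. This holds for any invariant Hermitian metric, since equivalent metrics give the same reduced $L^2$-cohomology.

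Consequently the kernel of $D_M$ on $(\mathcal H\otimes S_\lambda)^{H_M}$ is $\pi$. By Lemma 4.1, the kernel of $D_L$ on $(\pi\otimes S_\mu^*)^T$ is even and has dimension $m(\pi,\mu)$. The two operators anticommute, so $\|Du\|^2=\|D_Mu\|^2+\|D_Lu\|^2$. Therefore
$$(\ker D)^T\text{ is even and has dimension }m(\pi,\mu).\tag{11}$$

For $x=gHN$, put $\mathfrak l_x=\mathfrak l\cap g\mathfrak p$, where $\mathfrak p$ is the Lie algebra of $P$. Let $\Omega\subset X_0$ be the set where $\dim\mathfrak l_x$ is minimal. It is open and has full measure. Its preimage in $G/AN$ is invariant under $M\times L$.

Smooth sections with compact support in that preimage form a dense invariant space of smooth vectors. They are therefore dense in the smooth vectors [Po]. By Nelson's commutator theorem, applied with the Laplacian of $M\times L$, the operator $D$ is essentially self-adjoint on $C_c^\infty(\Omega)$.

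### 6.2 The potential

Let $\operatorname{pr}:\mathfrak p\to\mathfrak m\oplus\mathfrak a$ be the projection. The stabiliser of $gN$ in $\mathfrak d$ is
$$\mathfrak d_g=\{(\operatorname{pr}(g^{-1}Y),Y):Y\in\mathfrak l_x\}.$$
On this element, $\Lambda'$ takes the value $\langle g\gamma-\mu',Y\rangle$.

Over $\Omega$, let $W(g)\in\mathfrak d_g$ be dual to $\Lambda'|_{\mathfrak d_g}$ for the inner product $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ of $\|\cdot\|$. The map $W$ is smooth, bounded and $H\times T$-equivariant. It satisfies
$$\langle\Lambda',W\rangle=\|W\|^2,\qquad\|W(g)\|=\operatorname{dist}(\Lambda',\mathfrak d_g^\perp).$$
Put $V=ic(W_{\mathfrak q})$.

**Lemma 6.1.** *On $T$-invariant sections, $DV+VD$ is a bundle map*
$$B=2\|W\|^2+O\big((1+\|W\|)/\kappa\big).$$

*Proof.* Let $e\in\mathfrak q$ with $|e|_w=1$. Along the flow of $e$, the stabiliser moves by $\operatorname{Ad}(\exp te)$. Differentiating the definition of $W$ gives $\dot W-[e,W]\in\mathfrak d_g$ and
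$$\langle\!\langle\dot W,Z\rangle\!\rangle=\langle\Lambda',[e,Z]\rangle-\langle\!\langle W,[e,Z]\rangle\!\rangle\qquad(Z\in\mathfrak d_g).$$
By (10), $\|\dot W\|\le C\kappa^{-1/2}(1+\|W\|)$.

The Clifford relations give
$$DV+VD=-2i\partial_{W_{\mathfrak q}}+i\sum_ac(e_a)c(\partial_{e_a}W_{\mathfrak q})+C_0V+VC_0 .$$
Since $|Z_{\mathfrak q}|_w\le\kappa^{-1/2}\|Z\|$, the zeroth-order terms are $O((1+\|W\|)/\kappa)$.

Because $W(g)$ stabilises $gN$, we have $\partial_{W_{\mathfrak q}}=-\partial_{W_{\mathfrak c}}$. For $Z\in\mathfrak c$, the operator $-\partial_Z$ acts on invariant sections as the endomorphism $i\langle\Lambda,Z\rangle+O(|Z|)$. So the first-order term is $2\langle\Lambda,W\rangle+O(|W_{\mathfrak c}|)$. Finally, $|W_{\mathfrak c}|\le\|W\|/\kappa$ and $|\Lambda-\Lambda'|\le r_0$. ∎

This computation also shows that $V$ anticommutes with $s_D(v)$ for transversal $v$. Since $DV+VD$ is symmetric, we may replace $B$ by its self-adjoint part.

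Let $\mathcal K_0\subset X_0$ be the image of the compact set in (B2).

**Lemma 6.2.** *There is an $\varepsilon>0$, independent of $\kappa$, $\Lambda$ and $\Lambda'$, such that $\{\|W\|\le\varepsilon\}$ is compact in $\Omega$. This set is empty if $\mathcal K_0$ is empty. Otherwise,*
$$\mathcal K_0\subset\Omega=\{gHN:\mathfrak l+g\mathfrak p=\mathfrak g\}.$$

*Proof.* Let $(\gamma'',\mu'')\in\mathcal B$. In the orbit $G\gamma''$, the fibre of $X\to X_0$ over $gHN$ is the affine space $g(\gamma''+\mathfrak n)$. It meets $\Phi_{\gamma''}^{-1}(\mu'')$ exactly when $(\gamma'',-\mu'')\in\mathfrak d_g^\perp$. The intersection is then an affine space with direction $(\mathfrak l+g\mathfrak p)^\perp$. By (B2), this direction is zero. This proves the last assertion.

Now consider the map
$$(e,\zeta)\mapsto\operatorname{Ad}^*(\exp\sqrt\kappa\,e)(\Lambda'+\zeta),\qquad e\in\mathfrak q,\quad\zeta\in\mathfrak c^*,\quad|e|_w^2+\|\zeta\|^2\le1 .$$
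By (10), its derivative at $0$ is an isometry onto $\mathfrak d^*$, and its second derivatives are uniformly bounded. So its image contains a closed $\|\cdot\|$-ball about $\Lambda'$ of a uniform radius $\varepsilon$.

Suppose that $\|W(g)\|\le\varepsilon$. Then $\mathfrak d_g^\perp$ meets this ball. So for some $(e,\zeta)$ as above, $\Lambda'+\zeta$ annihilates the stabiliser of $\exp(-\sqrt\kappa\,e)\cdot gN$. Since $|\Lambda'+\zeta-\Lambda|\le\kappa+r_0\le R$, that point lies over $\mathcal K_0$. As $e$ ranges over a compact $H$-invariant set, the lemma follows. ∎

Now fix $\kappa$ so large that $B\ge\varepsilon^2/4$ wherever $\|W\|\ge\varepsilon/2$. This also fixes $R$.

If $\mathcal K_0$ is empty, then $B>0$ everywhere. For $u\in(\ker D)^T$ we have $\langle Bu,u\rangle=2\operatorname{Re}\langle Du,Vu\rangle=0$. So $m(\pi,\mu)=0=Q(\gamma,\mu')$.

Suppose that $\mathcal K_0$ is nonempty. Then $\mathfrak l+g\mathfrak p=\mathfrak g$ on $\Omega$, so $s_D(v)$ is invertible for transversal $v\neq0$.

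The map $V$ is singular exactly where $W\in\mathfrak c\cap\mathfrak d_g$. At such a point, $W$ is the dual of $\Lambda'$ on this subspace. The subspace is the graph of the differential of the isotropy homomorphism $T_x\to H$ of the principal bundle $G/N\to X_0$. Homomorphisms between tori are rigid, so only finitely many such subspaces occur over a compact set. Hence $W$ takes finitely many values on the singular set of $V$ in $\{\|W\|\le\varepsilon\}$.

Choose $\varepsilon'\in(\varepsilon/2,\varepsilon)$ different from the norms of these values, and put $U_0=\{\|W\|<\varepsilon'\}$. By Lemma 5.1 and (11), $m(\pi,\mu)$ is finite and equals the invariant index of $s_D+V$ on $U_0$.

### 6.3 Lifting the symbol to the orbit

Give $\mathfrak l$ the inner product that is $|\cdot|_w$ on $\mathfrak l/\mathfrak t$ and Euclidean on $\mathfrak t$. In this subsection we use it to identify $\mathfrak l$ with $\mathfrak l^*$.

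Let $\mathcal V$ be the vertical bundle of $X_0\to G/P$, and put $\mathcal E_x=\mathfrak l_x^\perp\subset\mathfrak l$. The action gives maps $\iota_x:\mathfrak l_x\to\mathcal V_x$ and a splitting $T\Omega=\mathcal V\oplus\mathcal E$. Let $Y_0(x)\in\mathfrak l_x$ be the $\mathfrak l$-component of $W$. Then $s_D+V$ is $i$ times Clifford multiplication by
$$\big(v_{\mathcal V}+\iota_xY_0,\ (Y_0-\iota^*v)_\perp\big).$$

Let $U\subset X$ be the preimage of $U_0$. It contains $\Phi^{-1}(\mu')$, because that set lies over $\mathcal K_0$ and $W$ vanishes on its image. The function $\eta=(\Phi-\mu')|_{\mathcal E_x}$ is an affine coordinate on each fibre of $U\to U_0$. It identifies $U$ with the total space of $\mathcal E|_{U_0}$.

The fibres are isotropic, so (3) gives $TX\cong\mathcal V\oplus\mathcal E_{\mathbb C}$. Thus $S_X\otimes S_\mu^*$ is $T$-equivariantly the pullback of our bundle on $U_0$, tensored with $\bigwedge\mathcal E_{\mathbb C}$. Here we use that characters of $A$ define $K$-equivariantly trivial line bundles.

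Write covectors on $U$ as $(v_{\mathcal V},v_{\mathcal E},v_\eta)$, and compute $\iota^*v$ from the first two components. Consider Clifford multiplication by
$$\big(v_{\mathcal V}+\iota_xY_0,\ \ \eta+\tau v_{\mathcal E}+iv_\eta,\ \ (Y_0-\iota^*v)_\perp\big),\qquad\tau\in[0,1].\tag{12}$$
At $\tau=0$ its invariant index is $m(\pi,\mu)$, by (I3).

The characteristic set is independent of $\tau$. Indeed, the middle entry forces $v_\eta=0$. The other two entries then force $s_D(v)+V=0$, so $v=0$ and $V=0$ by anticommutation. Finally $\eta=0$.

Let $\vartheta$ be the one-form on $U$ with components $(\iota_xY_0,\eta,0)$, and put
$$Y=Y_0+\iota^*\vartheta=(1+\iota_x^*\iota_x)Y_0+\eta .$$
At $\tau=1$, the first two entries of (12) form $v+\vartheta$. We may therefore replace $-\iota^*v$ linearly by $\iota^*\vartheta$, which gives $\mathbf c(\vartheta,Y_\perp)$. Moreover,
$$\vartheta(Y^X)=|\iota_xY_0|^2+|\iota^*\vartheta|^2 .\tag{13}$$
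This is nonnegative, and it vanishes only where $\vartheta=0$.

Now deform $\vartheta$ linearly to $Y_{\mathfrak t}^X$. At a characteristic point we have $Y\in\mathfrak t$, and pairing with $Y^X$ shows that (13) vanishes. Hence $\eta=0$, $Y=Y_0$ and $W_{\mathfrak q}=0$. These points form a compact set. So $m(\pi,\mu)$ is the invariant index of $\mathbf c_Y$ on $U$.

It remains to check the other hypotheses of Proposition 3.1. On $\mathcal Z$ we have $Y=Y_0$, which takes finitely many values, and $\langle\Phi-\mu',Y\rangle=\|W\|^2$. Also, $Y_0$ is dual to $(\Phi-\mu')|_{\mathfrak l_x}$ for an inner product on $\mathfrak l_x$. So $Y=\mathcal A(\Phi-\mu')$, where $\mathcal A$ is a product of two equivariant positive definite maps. Such a product is equivariantly homotopic to the identity. Proposition 3.1 gives $m(\pi,\mu)=Q(\gamma,\mu')$. ∎

## 7. An example without admissibility

Let $G=Sp(p,q)$ and $L=Sp(p-1,q)\times Sp(1)$, with $p\ge2$, $q\ge1$ and $n=p+q$.

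If $P\ne G$, then $\pi|_L$ is not admissible. Indeed, $\mathfrak r$ then contains an infinitesimal rotation of two positive coordinates, which is $K$-conjugate into $\mathfrak k_L^\perp$. By (4), $\Phi_{K_L}$ is not proper. So none of the four results listed in Section 1.1 applies.

**Corollary 7.1.** *For this pair, (B1) implies (B2). Hence $m(\pi,\mu)=Q(\gamma,\mu')$, as in Theorem B, whenever $\lambda$ and $\mu$ are at distance greater than $R$ from the walls. The nonempty reduced spaces have dimension $2n-4$.*

*Proof.* An element $\xi\in\mathfrak g$ that projects into $\mathfrak t$ is a quaternionic matrix
$$\xi=\begin{pmatrix}a&z\\-z^*\epsilon&b\end{pmatrix},\qquad a=\operatorname{diag}(i\mu_1,\dots,i\mu_{n-1}),\quad\epsilon=\operatorname{diag}(\pm1),\quad b\in i\mathbb R .$$
For $t>0$, the Schur complement formula gives
$$\det\nolimits_{\mathbb C}(t-\xi)=\prod_j(t^2+\mu_j^2)\cdot\big|t-b+z^*\epsilon(t-a)^{-1}z\big|^2 .$$
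The real part of the last quaternion is
$$t\Big(1+\sum_j\frac{\epsilon_j|z_j|^2}{t^2+\mu_j^2}\Big).$$

The determinant depends only on the orbit $G\gamma''$ of $\xi$. So for each fixed $t$, this real part is bounded as the parameters range over $\mathcal B$. Evaluate it at $n-1$ distinct values of $t$. By (B1) the $\mu_j^2$ are distinct, so the resulting Cauchy matrix is uniformly invertible over $\mathcal B$. Hence $z$, and therefore $\xi$, is bounded.

The map $(gH,\gamma'')\mapsto g\gamma''$ is proper when $\gamma''$ ranges over a compact set of regular elements. This proves (B2). The condition on $\nu_0$ in (B1) can always be met by choosing $\nu_0$ far from the walls. Finally, the dimension is $\dim X-\dim L-\dim T=2n-4$. ∎

## References

- [A] M. F. Atiyah, *Elliptic operators and compact groups*, Lecture Notes in Math. 401, Springer, 1974.
- [BP] R. Beuzart-Plessis, *A local trace formula for the Gan–Gross–Prasad conjecture for unitary groups: the Archimedean case*, Astérisque 418 (2020).
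- [CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).
- [DV] M. Duflo, M. Vergne, *Kirillov's formula and Guillemin–Sternberg conjecture*, C. R. Math. 349 (2011), 1213–1217.
- [HHO] B. Harris, H. He, G. Ólafsson, *Wave front sets of reductive Lie group representations*, Duke Math. J. 165 (2016).
- [He] H. He, *On the Gan–Gross–Prasad conjecture for $U(p,q)$*, Invent. Math. 209 (2017).
- [HS] H. Hecht, W. Schmid, *A proof of Blattner's conjecture*, Invent. Math. 31 (1975).
- [HR] N. Higson, J. Roe, *Analytic K-homology*, Oxford University Press, 2000.
- [HM] P. Hochs, V. Mathai, *Geometric quantization and families of inner products*, Adv. Math. 282 (2015).
- [HSY1] P. Hochs, Y. Song, S. Yu, *A geometric realisation of tempered representations restricted to maximal compact subgroups*, arXiv:1705.02088.
- [HSY2] P. Hochs, Y. Song, S. Yu, *A geometric formula for multiplicities of $K$-types of tempered representations*, arXiv:1805.02297.
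- [Ka] T. Kawasaki, *The index of elliptic operators over V-manifolds*, Nagoya Math. J. 84 (1981).
- [Ki] M. Kitagawa, *Criteria for discrete decomposability and admissibility in the branching problem*, arXiv:2609.06458.
- [KZ] A. Knapp, G. Zuckerman, *Classification of irreducible tempered representations of semisimple groups*, Ann. of Math. 116 (1982).
- [Ko1] T. Kobayashi, *Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups and its applications*, Invent. Math. 117 (1994).
- [Ko2] T. Kobayashi, *Admissible restrictions of irreducible representations of reductive Lie groups: symplectic geometry and discrete decomposability*, arXiv:1907.12964.
- [LMTW] E. Lerman, E. Meinrenken, S. Tolman, C. Woodward, *Nonabelian convexity by symplectic cuts*, Topology 37 (1998).
- [P1] P.-E. Paradan, *Localization of the Riemann–Roch character*, J. Funct. Anal. 187 (2001).
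- [P2] P.-E. Paradan, *Spin$^c$-quantization and the $K$-multiplicities of the discrete series*, Ann. Sci. École Norm. Sup. 36 (2003).
- [P3] P.-E. Paradan, *Kirillov's orbit method: the case of discrete series representations*, Duke Math. J. 168 (2019); arXiv:1709.00922.
- [Po] N. S. Poulsen, *On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups*, J. Funct. Anal. 9 (1972).
- [R] W. Rossmann, *Picard–Lefschetz theory and characters of a semisimple Lie group*, Invent. Math. 121 (1995).
- [S] W. Schmid, *$L^2$-cohomology and the discrete series*, Ann. of Math. 103 (1976).
- [TZ] Y. Tian, W. Zhang, *An analytic proof of the geometric quantization conjecture of Guillemin–Sternberg*, Invent. Math. 132 (1998).
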